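\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[a4paper,left=35mm,right=35mm,top=34mm,bottom=40mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Irm}{\mathrm{I}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Hau}{\mathscr{H}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
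\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eV}{\textnormal{-eV}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\DS}{\tfrac{\mathrm{D}}{\mathrm{D}t}S}
\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\frarg}{\,\cdot\,}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\bbb}[1]{\llbracket #1\rrbracket}

\title[Fluxes of currents]{Fluxes of currents and a short proof of\\
the geometric Rademacher-type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonicatto, Del Nin and Rindler proved that an absolutely continuous path
$t\mapsto T_t$ of boundaryless integral $k$-currents with bounded masses sweeps
out a unique absolutely continuous space-time integral current, and that the path
solves the geometric transport equation
\[
  \frac{\dd}{\dd t}T_t+\Lcal_{b_t}T_t=0
\]
for an integrable vector field $b$ precisely when this current has no mass on its
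critical set. This note gives a short proof, in every dimension and codimension.
We replace the equation by the linear relation $\frac{\dd}{\dd t}T=\partial V$
and show, by a translation argument, that any two measures $V$ satisfying it
agree on every set whose time sections are $\Hau^{k+1}$-null. The transport
equation then becomes a pointwise identity between multivectors. The same fact
yields the uniqueness of the space-time current and the equality of the different
notions of variation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closed $k$-dimensional surface in $\R^d$ that is carried along by a velocity
field $b_t=b(t,\frarg)$, for example a dislocation loop in a crystal, obeys the
\emph{geometric transport equation}
\begin{equation}\label{eq:GTE}\tag{GTE}
  \frac{\dd}{\dd t}T_t+\Lcal_{b_t}T_t=0,
  \qquad \Lcal_{b_t}T_t=-\partial(b_t\wedge T_t).
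\end{equation}
Here the $T_t$, $t\in[0,1]$, are integral $k$-currents without boundary. The
equation means that $b\in\Lrm^1(\Leb^1\otimes\|T_t\|;\R^d)$ and that
\begin{equation}\label{eq:weak}
  \int_0^1\psi'(t)\langle T_t,\omega\rangle
  +\psi(t)\langle b_t\wedge T_t,d\omega\rangle\;\dd t=0
\end{equation}
for all $\psi\in\Crm_c^\infty((0,1))$ and all test forms
$\omega\in\Dscr^k(\R^d)$. For $k=0$ this is the continuity equation.

Bonicatto, Del Nin and Rindler~\cite{BDR} determined when an absolutely
continuous path $t\mapsto T_t$ admits such a velocity. Their answer is a
geometric counterpart of Rademacher's theorem. It is phrased in terms of
space-time currents, which go back to~\cite{HR,Kam,Rin} and have since been
studied in~\cite{BRT1,BRT2,CKR}. The purpose of this note is to give a simpler
proof.

\subsection*{Space-time currents and the critical set}

Let $S$ be an integral $(k+1)$-current in $[0,1]\times\R^d$, and set
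$\tbf(t,x):=t$ and $\pbf(t,x):=x$. Let $\nabla^S\tbf$ be the orthogonal
projection of the time direction $\ee_0$ onto the approximate tangent plane of
$S$. The \emph{critical set} of $S$ and, on its complement, the \emph{geometric
derivative} of $S$ are
\[
  \Crit(S):=\{\nabla^S\tbf=0\},\qquad
  \DS:=\pbf\biggl(\frac{\nabla^S\tbf}{|\nabla^S\tbf|^2}\biggr).
\]
The \emph{negligible criticality condition} is
\begin{equation}\label{eq:NC}\tag{NC}
  \|S\|(\Crit(S))=0.
\end{equation}
The ``Flat Mountain'' of~\cite[Section~9]{BDR} shows that it can fail even when
the slices of $S$ depend on time in a Lipschitz way.

\subsection*{Main results}

We prove the main theorem of~\cite{BDR}, including the construction of the
current that appears in its statement and the converse implication:

\begin{itemize}
\item \emph{Strong Differentiability Theorem~\ref{thm:strong}}
(\cite[Theorem~8.2]{BDR}): Let $t\mapsto T_t$ have bounded masses and be
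absolutely continuous in the integral homogeneous flat norm. Then the $T_t$ are
the slices of a unique absolutely continuous space-time integral current $S$, and
they solve~\eqref{eq:GTE} for some $b$ if and only if $S$
satisfies~\eqref{eq:NC}.
\item \emph{Rectifiability Theorem~\ref{thm:rect} and Advection
Theorem~\ref{thm:adv}} (\cite[Theorems~6.1 and~7.8]{BDR}): These are the two
halves of the preceding statement, each under its own weaker hypothesis on the
regularity in time.
\item \emph{Equality of Variations Theorem~\ref{thm:var} and Weak
Differentiability Theorem~\ref{thm:weak}} (\cite[Theorems~5.3 and~8.1]{BDR}):
These are not needed for the main theorem, but each follows from our lemmas in a
few lines.
\end{itemize}

The well-posedness theorem for smooth fields and the Flat Mountain are separate
results of~\cite{BDR}, which we do not revisit.

\subsection*{Technical aspects}

We replace $b_t\wedge T_t$ in~\eqref{eq:weak} by an arbitrary
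$\Wedge_{k+1}\R^d$-valued measure on space-time, and call any such solution a
\emph{flux} of the path. If $S$ has the slices $T_t$ and we write
$\vec S=\ee_0\wedge\tau+v$ with spatial multivectors $\tau$ and $v$, then
$\tau\|S\|$ is the path itself and $v\|S\|$ is a flux. A path has many fluxes in
general, but they all agree on the set that carries an absolutely continuous $S$
(Lemma~\ref{lem:local} and Corollary~\ref{cor:rigid}). Consequently,
\[
  \text{\eqref{eq:GTE} holds with $b$}
  \quad\Longleftrightarrow\quad
  \vec S=(\ee_0+b)\wedge\tau\quad\text{$\|S\|$-a.e.}
\]
The identity on the right can be solved for $b$ exactly where $\tau\ne0$, that
is, off the critical set.

The proof in~\cite{BDR}, which is the only earlier one known to us, passes
through several intermediate results that are not needed here:
\begin{itemize}
\item the disintegration structure theorem and the coarea lemmas behind it
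(Section~4);
\item the Sard property and its equivalence with~\eqref{eq:NC} (Sections~7.1
and~7.2);
\item products of solutions and the gluing of transported currents (Sections~3.5
and~6.3);
\item the description of normal currents with zero slices (Section~5.3);
\item the Helly selection principle of~\cite[Theorem~3.7]{Rin}.
\end{itemize}
From geometric measure theory we use only the textbook facts stated in
Section~\ref{sc:prelim}. The one deep result among them is the Federer--Fleming
compactness theorem, on which~\cite{BDR} also relies.

Several ideas are borrowed. The piecewise constant approximation in
Section~\ref{sc:rect} is that of~\cite[Theorem~6.1]{BDR}; we differ in how the
limit is identified. Corollary~\ref{cor:rigid} takes the place of the
orthogonality argument in~\cite[Lemmas~5.4 and~5.5, Remark~7.11]{BDR}, which is
its closest precedent. The proof of Lemma~\ref{lem:local} adapts, with time as a
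parameter, the classical projection argument showing that a normal $m$-current
does not charge $\Hau^m$-null sets, see~\cite[\S26]{Sim}. The two components of
$\vec S$ are also used in~\cite{CKR,Rin}. Finally, taking the flux as the unknown
is standard for curves of probability measures, see~\cite[Chapter~8]{AGS} and,
for singular fluxes,~\cite{ARS}.

\section{Notation and preliminaries}\label{sc:prelim}

Our notation follows~\cite{BDR}, and $0\le k\le d$ throughout. Background on
currents can be found in~\cite{Fed,Sim}.

\subsection{Currents}

Currents of finite mass are identified with finite multivector-valued measures
$T=\vec T\|T\|$, so they act on bounded Borel forms. Supports need not be
compact. An integral current $S\in\Irm_m$ can be written as
$S=\theta\vec S\,\Hau^m\restrict E$, where $E$ is a rectifiable Borel set,
$\theta\ge1$ is integer-valued, and the simple unit $m$-vector $\vec S$ spans the
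approximate tangent plane of $E$. We call $E$ a \textbf{carrier} of $S$. The
Federer--Fleming theorem~\cite[Theorem~27.3]{Sim} states that integral currents
$S_N$ with $\sup_N(\Mbf(S_N)+\Mbf(\partial S_N))<\infty$ have a subsequence
converging weakly* to an integral current.

A multivector or form on $\R\times\R^d$ is \textbf{spatial} if it does not
involve $\ee_0$ or $dt$, respectively. We write $d_x$ for the exterior derivative
in $x$, and $\tbf_\#$ for the pushforward of measures to the time axis.

A \textbf{path} is a family of currents $T_t\in\Irm_k(\R^d)$ with
$\partial T_t=0$, defined for a.e.\ $t\in[0,1]$, such that
$t\mapsto\langle T_t,\omega\rangle$ is integrable for every test form $\omega$.
If $\int_0^1\Mbf(T_t)\,\dd t<\infty$, then $\Leb^1\otimes T_t$ is the
$\Wedge_k\R^d$-valued measure that acts on spatial forms by
$\eta\mapsto\int_0^1\langle T_t,\eta(t,\frarg)\rangle\,\dd t$. It has density
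$\vec T_t(x)$ with respect to $\Leb^1\otimes\|T_t\|$, which is therefore its mass
measure.

\subsection{Trajectories and their slices}

A \textbf{trajectory} is a current $S\in\Irm_{k+1}([0,1]\times\R^d)$ whose
boundary vanishes in $(0,1)\times\R^d$. Its (projected) \textbf{slices} form the
path $t\mapsto S(t)$, with $\int_0^1\Mbf(S(t))\,\dd t\le\Mbf(S)$, that is
characterised up to a null set of times by
\begin{equation}\label{eq:slice}
  \langle S,dt\wedge\eta\rangle
  =\int_0^1\langle S(t),\eta(t,\frarg)\rangle\;\dd t
  \qquad\text{for all spatial test $k$-forms $\eta$.}
\end{equation}
For $s<t$ outside a null set, $S\restrict((s,t)\times\R^d)$ is an integral
current and
\begin{equation}\label{eq:cyl}
  \partial\bigl(S\restrict((s,t)\times\R^d)\bigr)
  =\delta_t\times S(t)-\delta_s\times S(s).
\end{equation}
For these facts see~\cite[4.2.1, 4.3]{Fed} or~\cite[\S28]{Sim}.

The \textbf{variation} of $S$ is the measure
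$\Var(S;\frarg):=\tbf_\#(|\pbf(\vec S)|\,\|S\|)$ on $[0,1]$. The trajectory is
\textbf{absolutely continuous} if $\Var(S;\frarg)\ll\Leb^1$.

\subsection{Flat norms and essential variation}

The \textbf{homogeneous flat norm} $\Fbb(T)$ is the infimum of $\Mbf(Q)$ over
normal currents $Q$ with $\partial Q=T$. Restricting to integral $Q$ defines
$\Fbb_\Irm(T)$. By compactness, each infimum is attained when it is finite.
Clearly $\Fbb\le\Fbb_\Irm$ and
$|\langle T,\omega\rangle|\le\Fbb(T)\|d\omega\|_\infty$.

Let $\mathsf d\in\{\Fbb,\Fbb_\Irm\}$. A finite measure $\nu$ on $[0,1]$
\textbf{controls} a path in $\mathsf d$ if there is a set $G\subset(0,1)$ of full
Lebesgue measure such that
\begin{equation}\label{eq:control}
  \mathsf d(T_t-T_s)\le\nu((s,t))\qquad\text{for all $s<t$ in $G$.}
\end{equation}
In particular, a path that is absolutely continuous with respect to $\mathsf d$
is controlled by $g\Leb^1$ for some $g\in\Lrm^1([0,1])$.

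The \textbf{essential variation} $\mathsf d\eV(T;J)$ on an interval $J$ is the
infimum, over null sets $Z$, of the pointwise $\mathsf d$-variation of the path
on $J\setminus Z$. If it is finite on $[0,1]$, then its values on open intervals
are those of a measure $\mathsf d\eV(T;\frarg)$ on $(0,1)$, and this is the
smallest measure that controls the path. (Fix a null set $Z$ that is optimal for
all intervals with rational endpoints, and take the distributional derivative of
the variation on $(0,t]\setminus Z$ as a function of $t$.)

Pushing~\eqref{eq:cyl} forward by $\pbf$ gives
$\Fbb_\Irm(S(t)-S(s))\le\Var(S;(s,t))$. Hence the slices of any trajectory
satisfy
\begin{equation}\label{eq:easy}
  \Fbb\eV(S;\frarg)\le\Fbb_\Irm\eV(S;\frarg)\le\Var(S;\frarg).
\end{equation}

\section{Flux structure}

This section introduces the linear form of~\eqref{eq:GTE} and shows to what
extent a path determines its solutions.

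\begin{definition}
A \textbf{flux} of a path $t\mapsto T_t$ is a finite $\Wedge_{k+1}\R^d$-valued
measure $V$ on $[0,1]\times\R^d$ such that
\begin{equation}\label{eq:flux}
  \int_0^1\psi'(t)\langle T_t,\omega\rangle\;\dd t
  +\langle V,\psi\,d\omega\rangle=0
\end{equation}
for all $\psi\in\Crm_c^\infty((0,1))$ and $\omega\in\Dscr^k(\R^d)$.
\end{definition}

Thus~\eqref{eq:GTE} says that $b\wedge(\Leb^1\otimes T_t)$ is a flux.

\subsection{The flux of a trajectory}

The orientation of a trajectory $S$ splits uniquely as
\begin{equation}\label{eq:split}
  \vec S=\ee_0\wedge\tau+v,\qquad
  \tau\in\Wedge_k\R^d,\quad v=\pbf(\vec S)\in\Wedge_{k+1}\R^d.
\end{equation}
We set $V_S:=v\|S\|$, so that $\Var(S;\frarg)=\tbf_\#\|V_S\|$.

\begin{lemma}\label{lem:split}
For every trajectory $S$ the following hold:
\begin{enumerate}
\item[\rm(i)] $\tau\|S\|=\Leb^1\otimes S(t)$, and hence
$|\tau|\,\|S\|=\Leb^1\otimes\|S(t)\|$.
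\item[\rm(ii)] $V_S$ is a flux of $t\mapsto S(t)$.
\item[\rm(iii)] $\Crit(S)=\{\tau=0\}$. Off this set, $v=\DS\wedge\tau$ and $\DS$
is orthogonal to the plane of the simple $k$-vector $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) restates~\eqref{eq:slice}. Assertion (ii) follows
from~\eqref{eq:slice} and
\[
  0=\langle\partial S,\psi\omega\rangle
  =\langle S,dt\wedge\psi'\omega\rangle+\langle S,\psi\,d\omega\rangle.
\]

For (iii), let $P$ be the tangent plane at a given point. Both $\nabla^S\tbf=0$
and $\tau=0$ say that $P\subset\ee_0^\perp$. Otherwise, since
$\nabla^S\tbf\cdot\ee_0=|\nabla^S\tbf|^2$, we have
$\nabla^S\tbf/|\nabla^S\tbf|^2=\ee_0+\DS$. This vector lies in $P$ and is
orthogonal to the $k$-plane $P\cap\ee_0^\perp$. Hence
$\vec S=(\ee_0+\DS)\wedge\sigma$, where $\sigma$ is a simple $k$-vector spanning
that $k$-plane. Comparison with~\eqref{eq:split} gives $\sigma=\tau$ and
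$v=\DS\wedge\tau$.
\end{proof}

\subsection{Locality lemma}

A Borel set $E\subset(0,1)\times\R^d$ is \textbf{thin} if its sections
$E_t:=\{x:(t,x)\in E\}$ satisfy $\Hau^{k+1}(E_t)=0$ for every $t$.

\begin{lemma}\label{lem:local}
If $V,V'$ are fluxes of the same path and $E$ is thin, then
$V\restrict E=V'\restrict E$.
\end{lemma}

\begin{proof}
Let $W:=V-V'$. Linear combinations of the products $\psi\omega$ are
$\Crm^1$-dense among spatial test forms, so~\eqref{eq:flux} gives
\begin{equation}\label{eq:closed}
  \langle W,d_x\eta\rangle=0
  \qquad\text{for all spatial $\eta\in\Dscr^k((0,1)\times\R^d)$.}
\end{equation}
Fix a set $I$ of $k+1$ spatial coordinates. Let $\pi\colon\R^d\to\R^{k+1}$ be the
corresponding projection and $W_I$ the corresponding component of $W$. By inner
regularity it suffices to show that $|W_I|(K)=0$ for every compact $K\subset E$.
The set
\[
  A:=\{(t,\pi x):(t,x)\in K\}
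\]
is compact, and each of its sections $A_t=\pi(K_t)$ is $\Leb^{k+1}$-null.

Fix $f\in\Crm_c^\infty((0,1)\times\R^d)$. For a smooth
$g\colon\R\times\R^{k+1}\to[0,1]$ and $h\in\R^d$ set
\[
  \beta(t,x):=f(t,x)\,g(t,\pi x)\,dx^I,\qquad \beta_h(t,x):=\beta(t,x+h).
\]
The spatial variables on which $g$ depends all occur in $dx^I$. Therefore
$d_x\beta=g\,d_xf\wedge dx^I$, which contains no derivative of $g$. Cartan's
formula reads
\[
  \frac{\dd}{\dd r}\beta_{rh}=d_x(i_h\beta_{rh})+i_h(d_x\beta_{rh}),
\]
where $i_h$ is contraction with $h$, and $W$ annihilates the first term on the
right by~\eqref{eq:closed}. Integrating over $r\in[0,1]$, we obtain
\begin{equation}\label{eq:translate}
  |\langle W,\beta_h\rangle-\langle W,\beta\rangle|
  \le|h|\,\|\nabla f\|_\infty\,\Mbf(W).
\end{equation}
This bound does not depend on $g$. Since $A$ is compact, $\mathbf 1_A$ is a
pointwise limit of such functions $g$. By dominated
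convergence,~\eqref{eq:translate} also holds for $g=\mathbf 1_A$.

For this choice of $g$, Fubini's theorem gives
\[
  \int_{\R^d}|\langle W,\beta_h\rangle|\;\dd h
  \le\|f\|_\infty\int\Leb^d\bigl(\{h:\pi(x+h)\in A_t\}\bigr)\;\dd|W_I|(t,x)=0.
\]
So $\langle W,\beta_h\rangle=0$ for arbitrarily small $h$,
and~\eqref{eq:translate} forces $\langle W,\beta\rangle=0$. As $f$ was arbitrary,
the restriction of $W_I$ to $\{(t,x):(t,\pi x)\in A\}$ is the zero measure. This
set contains $K$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $S$ be a trajectory whose variation is non-atomic. Then:
\begin{enumerate}
\item[\rm(i)] $S$ has a thin carrier $E$, and every flux $V$ of $t\mapsto S(t)$
satisfies $V\restrict E=V_S$.
\item[\rm(ii)] No other trajectory with non-atomic variation has the same slices.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $E$ be a carrier and $t\in[0,1]$. The tangential gradient of $\tbf$
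vanishes $\Hau^{k+1}$-a.e.\ on the level set $\{t\}\times E_t$, so $|v|=1$ a.e.\
on this set. Hence
\[
  \Hau^{k+1}(E_t)\le\|S\|(\{t\}\times\R^d)=\Var(S;\{t\})=0.
\]
After discarding the sections at $t=0,1$, the carrier is thin. Now apply
Lemma~\ref{lem:local} to $V$ and $V_S$.

(ii) Let $S'$ be such a trajectory, with thin carrier $E'$. The fluxes $V_S$ and
$V_{S'}$ are concentrated on the thin set $E\cup E'$, so they coincide. By
Lemma~\ref{lem:split}~(i), $S=\ee_0\wedge(\Leb^1\otimes S(t))+V_S=S'$.
\end{proof}

\section{Space-time rectifiability}\label{sc:rect}

We now construct fluxes. Since the slices are determined by the linear
identity~\eqref{eq:slice}, weak* convergence in space-time is enough to identify
them in the limit.

\begin{lemma}\label{lem:exist}
Let $t\mapsto T_t$ be a path and $\nu$ a finite measure on $[0,1]$.
\begin{enumerate}
\item[\rm(a)] If $\nu$ controls the path in $\Fbb$, then there is a flux $V$ with
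$\tbf_\#\|V\|\le\nu$.
\item[\rm(b)] If $\nu$ controls the path in $\Fbb_\Irm$ and
$\sup_t\Mbf(T_t)<\infty$, then there is a trajectory $S$ with $S(t)=T_t$ for
a.e.\ $t$ and $\Var(S;\frarg)\le\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G$ be as in~\eqref{eq:control}. For each $N\ge1$ choose points
$t_0<\dots<t_n$ in $G$ that cut $[0,1]$ into intervals of length at most $1/N$.
Choose $Q_1,\dots,Q_n$ with $\partial Q_i=T_{t_i}-T_{t_{i-1}}$ and
$\Mbf(Q_i)\le\nu((t_{i-1},t_i))$, and set
\[
  T_t^N:=T_{t_0}+\sum_{i=1}^n\mathbf 1_{[t_i,1]}(t)\,\partial Q_i,\qquad
  V_N:=\sum_{i=1}^n\delta_{t_i}\times Q_i.
\]
Since $\int_{t_i}^1\psi'\,\dd t=-\psi(t_i)$, the measure $V_N$ is a flux of
$t\mapsto T^N_t$. Each $T_t^N$ equals $T_{t_i}$ for some $t_i$ with
$|t_i-t|\le1/N$. Therefore, for $t\in G$,
\begin{equation}\label{eq:conv}
  |\langle T_t^N-T_t,\omega\rangle|
  \le\|d\omega\|_\infty\,\nu\bigl(\{r:0<|r-t|<1/N\}\bigr)\to0
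  \qquad\text{as $N\to\infty$.}
\end{equation}
As $\Mbf(V_N)\le\nu([0,1])$, a subsequence of $(V_N)$ converges weakly* to a
measure $V$. By~\eqref{eq:conv} and dominated convergence, $V$ is a flux of
$t\mapsto T_t$. For every continuous $\phi\ge0$ on $[0,1]$, lower semicontinuity
of the mass and uniform continuity of $\phi$ give
\[
  \int\phi(t)\;\dd\|V\|(t,x)
  \le\liminf_{N\to\infty}\sum_{i=1}^n\phi(t_i)\,\nu((t_{i-1},t_i))
  \le\int\phi\;\dd\nu
\]
along that subsequence. Thus $\tbf_\#\|V\|\le\nu$.

(b) Now the $Q_i$ can be chosen integral. Then
\[
  S_N:=\ee_0\wedge(\Leb^1\otimes T_t^N)+V_N
  =\bbb{0,1}\times T_{t_0}
  +\sum_{i=1}^n\bigl(\bbb{t_i,1}\times\partial Q_i+\delta_{t_i}\times Q_i\bigr)
\]
is an integral current. The second expression gives
$\partial S_N=\delta_1\times T_{t_n}-\delta_0\times T_{t_0}$, and the first then
gives
\[
  \Mbf(S_N)+\Mbf(\partial S_N)\le3\sup_t\Mbf(T_t)+\nu([0,1]).
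\]
By~\eqref{eq:conv} and dominated convergence, along the subsequence from (a) the
$S_N$ converge weakly* to
\[
  S:=\ee_0\wedge(\Leb^1\otimes T_t)+V.
\]
This current is integral by the Federer--Fleming theorem, and it has no boundary
in $(0,1)\times\R^d$. From its formula and~\eqref{eq:slice} we read off that
$S(t)=T_t$ for a.e.\ $t$ and $V_S=V$. Hence $\Var(S;\frarg)\le\nu$.
\end{proof}

\begin{theorem}[Rectifiability]\label{thm:rect}
Let $t\mapsto T_t$ be a path with $\sup_t\Mbf(T_t)<\infty$ and
$\Fbb_\Irm\eV(T;[0,1])<\infty$. Then there is a trajectory $S$ with $S(t)=T_t$
for a.e.\ $t$ and $\Var(S;\frarg)=\Fbb_\Irm\eV(T;\frarg)$ as measures on $[0,1]$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:exist}~(b) with $\nu=\Fbb_\Irm\eV(T;\frarg)$. The inequality
$\Var(S;\frarg)\ge\nu$ is contained in~\eqref{eq:easy}.
\end{proof}

\begin{theorem}[Equality of variations]\label{thm:var}
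If $S$ is a trajectory with non-atomic variation, then
$\Var(S;\frarg)=\Fbb\eV(S;\frarg)=\Fbb_\Irm\eV(S;\frarg)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:easy}, the measure $\nu:=\Fbb\eV(S;\frarg)$ is finite.
Lemma~\ref{lem:exist}~(a) provides a flux $V$ of $t\mapsto S(t)$ with
$\tbf_\#\|V\|\le\nu$. By Corollary~\ref{cor:rigid}~(i), $V_S$ is a restriction of
$V$, so $\Var(S;\frarg)\le\nu$. Hence equality holds
throughout~\eqref{eq:easy}.
\end{proof}

\section{Negligible criticality and advection}

The next theorem applies in particular to absolutely continuous trajectories,
which is the case treated in~\cite[Theorem~7.8]{BDR}.

\begin{theorem}[Advection]\label{thm:adv}
For a trajectory $S$ with non-atomic variation, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $S$ satisfies~\eqref{eq:NC}.
\item[\rm(ii)] The path $t\mapsto S(t)$ solves~\eqref{eq:GTE} for some
$b\in\Lrm^1(\Leb^1\otimes\|S(t)\|;\R^d)$.
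\end{enumerate}
In this case one may take $b=\DS$, and any other choice differs from it by a
field tangent to the slices.
\end{theorem}

\begin{proof}
(i)$\implies$(ii). Let $b:=\DS$. By~\eqref{eq:NC} and
Lemma~\ref{lem:split}~(iii), $v=b\wedge\tau$ and $|v|=|b|\,|\tau|$ hold
$\|S\|$-almost everywhere. By Lemma~\ref{lem:split}~(i),
\[
  \int_0^1\int_{\R^d}|b_t|\;\dd\|S(t)\|\,\dd t
  =\int|b|\,|\tau|\;\dd\|S\|=\Var(S;[0,1])<\infty,
\]
and $b\wedge(\Leb^1\otimes S(t))=(b\wedge\tau)\|S\|=V_S$. This is a flux by
Lemma~\ref{lem:split}~(ii).

(ii)$\implies$(i). The flux $b\wedge(\Leb^1\otimes S(t))=(b\wedge\tau)\|S\|$ is
concentrated on the carrier of $S$, so it equals $V_S$ by
Corollary~\ref{cor:rigid}~(i). Thus $v=b\wedge\tau$, that is,
\[
  \vec S=(\ee_0+b)\wedge\tau\qquad\text{$\|S\|$-a.e.}
\]
Since $|\vec S|=1$, we have $\tau\ne0$ almost everywhere, which is~\eqref{eq:NC}.
Moreover $(b-\DS)\wedge\tau=0$, which is the last assertion.
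\end{proof}

\section{Rademacher-type differentiability theorems}

It remains to specialise to absolutely continuous paths. The weak form of
differentiability amounts to the existence of a flux.

\begin{theorem}[Weak differentiability]\label{thm:weak}
Let $t\mapsto T_t\in\Irm_k(\R^d)$, $t\in[0,1]$, satisfy $\partial T_t=0$ and be
absolutely continuous with respect to $\Fbb$. Then there are $(k+1)$-currents
$R_t$ with $\int_0^1\Mbf(R_t)\,\dd t<\infty$ such that
$\frac{\dd}{\dd t}T_t=\partial R_t$ in the sense of distributions.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:exist}~(a) gives a flux $V$ with $\tbf_\#\|V\|\ll\Leb^1$. By the
disintegration theorem~\cite[Theorem~2.28]{AFP}, such a measure has the form
$V=\Leb^1\otimes R_t$ with $\int_0^1\Mbf(R_t)\,\dd t<\infty$.
Then~\eqref{eq:flux} is the asserted equation.
\end{proof}

\begin{theorem}[Strong differentiability]\label{thm:strong}
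Let $t\mapsto T_t\in\Irm_k(\R^d)$, $t\in[0,1]$, be absolutely continuous with
respect to $\Fbb_\Irm$, with $\partial T_t=0$ for all $t$ and
$\sup_t\Mbf(T_t)<\infty$. Then the trajectory $S$ of Theorem~\ref{thm:rect} is
the unique absolutely continuous trajectory with $S(t)=T_t$ for a.e.\ $t$. There
exists $b\in\Lrm^1(\Leb^1\otimes\|T_t\|;\R^d)$ with
\[
  \frac{\dd}{\dd t}T_t+\Lcal_{b_t}T_t=0
\]
if and only if $S$ satisfies~\eqref{eq:NC}, and in that case one may take
$b=\DS$.
\end{theorem}

\begin{proof}
The path is controlled in $\Fbb_\Irm$ by $g\Leb^1$ for some $g\in\Lrm^1([0,1])$.
So Theorem~\ref{thm:rect} applies and gives $\Var(S;\frarg)\le g\Leb^1$.
Uniqueness is Corollary~\ref{cor:rigid}~(ii), and the remaining assertions are
Theorem~\ref{thm:adv}.
\end{proof}

\end{document}
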